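\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sC}{\mathsf{C}}

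\begin{document}

\title{Irreducible operator solutions of the graded twisted reflection equation of $GL$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite-dimensional irreducible invertible operator solutions of the $\Z_2$-graded twisted reflection equation of $GL(m|n)$-type, for $q$ not a root of unity, $m,n\ne2$, and every parity sequence. Up to rescaling of the basis, they correspond to explicit highest weights, and the list does not depend on the order of the parities. Each parity class carries one of four series. Hook conditions arise for two combinations of series: one is orthosymplectic, and the other extends the known non-even numerical solutions. If $m=2$ or $n=2$, the same list describes the solutions with integral spectrum. As a consequence we obtain the finite-dimensional simple modules of the twisted quantum orthosymplectic superalgebra, including a nonclassical family.
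\end{abstract}

\section{Introduction}
Reflection equations govern the interaction of an integrable system with a boundary \cite{Cherednik,Sklyanin}. A constant equation of this kind presents a quadratic algebra \cite{KS}, and a K-matrix whose entries are operators on a space $M$ is a module over that algebra. Numerical K-matrices are the modules of dimension one, while larger modules describe boundaries with internal states. The subject of this paper is the classification of irreducible operator K-matrices for the twisted reflection equation of a general linear quantum supergroup.

Operator solutions contain the representation theory of quantum symmetric pairs \cite{Noumi,NS,Letzter}. In the non-graded case the twisted reflection equation algebra has the coideal subalgebras $U'_q(\mathfrak{so}_m)$ and $U'_q(\mathfrak{sp}_{2l})$ as block triangular quotients \cite{MRS}; general block triangular forms are studied in \cite{CM}. The finite-dimensional simple modules of $U'_q(\mathfrak{so}_m)$ were classified by Iorgov and Klimyk \cite{IK}, see also \cite{Wenzl}. They fall into a classical and a nonclassical type. Molev \cite{Molev} solved the problem for $U'_q(\mathfrak{sp}_{2l})$. For other non-graded pairs see, for instance, \cite{Watanabe,KolbStephens,StroppelWang}.

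Quantum supersymmetric pairs were constructed in \cite{AMS,ShenWang}, and the tensor modules of the orthosymplectic pair were described diagrammatically in \cite{SSS}. Algethami and Mudrov \cite{AM} found all numerical solutions of the graded twisted reflection equation. Their list depends strongly on the parity sequence, and for some sequences it contains no invertible matrix. It also includes non-even matrices, which exist only when one parity occurs exactly once. These matrices are related to electrical Lie algebras, and their quantum stabilizers are constructed in \cite{AMSel}. To our knowledge, no classification of operator solutions was known for a mixed grading, even for the orthosymplectic coideal subalgebra.

We give such a classification for invertible solutions in Theorem~\ref{thm:main}. Let there be $m$ even and $n$ odd indices. An irreducible solution assigns to each parity class with at least two elements one of four series: tensor, spinor, electrical (the nonclassical type of \cite{IK}), or symplectic. Up to equivalence, the solution is determined by these series and a highest weight $(\la|\mu)$, where $\la$ and $\mu$ have $\lfloor m/2\rfloor$ and $\lfloor n/2\rfloor$ coordinates. For most combinations of series, $\la$ and $\mu$ are dominant weights restricted only by lower bounds on their last coordinates. There are two exceptional combinations, tensor with symplectic and spinor with electrical, where the bounds are replaced by a hook condition. The first is the orthosymplectic family. The second starts from a Clifford-valued solution, which exists for all $m,n$ and generalizes the non-even matrices of \cite{AM}.

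The proof has three stages. A two-dimensional L-operator identifies the classification problems for all orders of the parities (Theorem~\ref{thm:parity}). It is modelled on the fermionic L-operator of \cite{BS} and on the twists by odd roots of \cite{KT}. Next, a relation between $K$ and $K^{-1}$ forces an irreducible invertible solution to be block triangular, with blocks of size one or two (Section~\ref{sec:shape}). Finally, a change of basis of vertex--face type \cite{Baxter} turns the entries of $K$ into root vectors. Similar weight-dependent operators for $U'_q(\mathfrak{so}_m)$ appear in \cite{Klimyk,Wenzl,Watanabe}. We then test finite-dimensionality by odd reflections, as one does for orthosymplectic Lie superalgebras \cite{Kac,CW}. The required modules are built from the numerical solutions of \cite{AM}.

Two questions are not settled here. We do not classify singular operator solutions. Also, a triangular parity class with exactly two elements admits a continuous spectral parameter, and in that case we treat only the values called integral in Section~\ref{sec:series}.

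\section{Notation and the graded twisted reflection equation}\label{sec:notation}
We assume that $q\in\C^\times$ is not a root of unity, and put $\omega=q-q^{-1}$ and $[j]_q=(q^j-q^{-j})/\omega$. The symbol $[i>j]$ equals $1$ if $i>j$ and $0$ otherwise.

Let $V$ have a basis $v_i$, $i\in I=\{1,\dots,m+n\}$, with parities $p_i$ and signs $s_i=(-1)^{p_i}$. The \emph{classes} $I_0$ and $I_1$ of even and odd indices have $m$ and $n$ elements. The parity sequence is \emph{standard} if $I_0$ precedes $I_1$. With the conventions of \cite{AM},
$$
 R=\sum_{i,j}q^{s_i\delta_{ij}}e_{ii}\ot e_{jj}+\omega\sum_{j<i}s_je_{ij}\ot e_{ji},
 \qquad (A^t)_{ij}=(-1)^{(p_i+p_j)p_i}A_{ji},
$$
and the equation is
\begin{equation}\label{eq:TRE}
 R_{21}K_1R_{21}^{t_1}K_2=K_2R_{12}^{t_2}K_1R_{21}.
\end{equation}

The entries $k_{ij}$ of $K$ will be operators on a vector space $M$, and all signs in \eqref{eq:TRE} come from the matrix units. A \emph{solution} is thus a module $M$ over the reflection equation algebra $\Ac$ of \cite[Section~3]{AM}. The numerical solutions, even or not, are those with $\dim M=1$. For $S\subseteq I$, let $\Ac_S$ be the subalgebra generated by $k_{ij}$ with $i,j\in S$.

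A solution is \emph{invertible} if $K$ is invertible on $V\ot M$. A \emph{twist} of $K$ is a solution $(c_ic_jk_{ij})$ with $c_i\in\C^\times$. Two solutions are \emph{equivalent} if one is isomorphic to a twist of the other.

\subsection{Braid form}
Put $\theta_{ij}=(-1)^{p_ip_j}$ for $i\ne j$ and $\theta_{ii}=s_iq^{s_i}$. Let $P$ be the graded flip. By the formulas of \cite[Section~3]{AM}, the operators $\sigma=PR_{21}$ and $\tau=R_{21}^{t_1}P=PR_{12}^{t_2}$ act as
\begin{align}
 \sigma(v_i\ot v_j)&=\theta_{ij}v_j\ot v_i+\omega[i>j]\,v_i\ot v_j,\label{eq:sigma}\\
 \tau(v_i\ot v_j)&=\theta_{ij}v_j\ot v_i+\omega\delta_{ij}\textstyle\sum_{y>i}v_y\ot v_y.\notag
\end{align}
From now on all tensor products are ungraded. The operator $\sigma$ satisfies the braid relation and $\sigma-\sigma^{-1}=\omega$. We write $\sigma_j$ for its action on the factors $j,j+1$. Since $K_2=PK_1P$, equation \eqref{eq:TRE} becomes
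\begin{equation}\label{eq:matrixform}
 \sigma K_1\tau K_1=K_1\tau K_1\sigma',\qquad \sigma'=P\sigma P.
\end{equation}

Regard $K$ as the map $k\colon V\ot V\ot M\to M$, $v_i\ot v_j\ot w\mapsto k_{ij}w$. Let $\kappa\colon V^{\ot4}\ot M\to M$ be given on basis tensors by $\kappa(a,b,c,d)=k_{ab}k_{cd}$, and put $\phi=\kappa\sigma_2$. Then
\begin{equation}\label{eq:phi}
 \phi(a,b,c,d)=\theta_{bc}k_{ac}k_{bd}+\omega[b>c]\,k_{ab}k_{cd}.
\end{equation}
This is the entry of $K_1\tau K_1$ from $v_d\ot v_c$ to $v_a\ot v_b$. Hence \eqref{eq:matrixform} is equivalent to
\begin{equation}\label{eq:braid}
 \kappa\sigma_2\sigma_1=\kappa\sigma_2\sigma_3,
\end{equation}
or, in components, to
\begin{equation}\label{eq:comp}
 \theta_{ab}\phi(b,a,c,d)-\theta_{cd}\phi(a,b,d,c)=\omega\bigl([c>d]-[a>b]\bigr)\phi(a,b,c,d).
\end{equation}
On tensors with only odd indices, $-\sigma$ is the even $\sigma$ with $q^{-1}$ in place of $q$. Calculations within one class therefore need to be done only for $I_0$.

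\subsection{Tensor products}
The usual coaction \cite{Noumi,MRS} takes the following form. Given a solution $M$, put $k'=(1\ot k)\sigma_1\sigma_2^{-1}$. Explicitly,
\begin{align}
 k'_{ad}(v_i\ot w)={}&\theta_{di}^{-1}\bigl(\theta_{ai}v_i\ot k_{ad}w+\omega[a>i]\,v_a\ot k_{id}w\bigr)\notag\\
 &-\omega[i>d]\bigl(\theta_{ad}v_d\ot k_{ai}w+\omega[a>d]\,v_a\ot k_{di}w\bigr).\label{eq:coaction}
\end{align}

\begin{lemma}\label{lem:tensor}
The map $k'$ makes $V\ot M$ a solution. The map $k\colon V\ot V\ot M\to M$ and the operators $\sigma_j$ on $V^{\ot N}\ot M$ are homomorphisms of solutions.
\end{lemma}

\begin{proof}
We have $\kappa'=(1\ot\kappa)\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1}$. The braid relations give $\kappa'\sigma_2=(1\ot\kappa)\sigma_3\gamma$ with $\gamma=\sigma_1\sigma_2\sigma_3^{-1}\sigma_4^{-1}$. They also give $\gamma\sigma_1=\sigma_2\gamma$ and $\gamma\sigma_3=\sigma_4\gamma$. This proves \eqref{eq:braid} for $\kappa'$.

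The structure map of $V\ot V\ot M$ is $(1\ot1\ot k)\delta$ with $\delta=\sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1}$. The other two assertions are the identities $\kappa\delta=\kappa$ and $\delta\sigma_3=\sigma_1\delta$.
\end{proof}

\subsection{Reordering of entries}
Suppose that $I$ is divided into intervals, called blocks. We call $K$ \emph{block triangular} if $k_{ij}=0$ whenever the block of $i$ precedes that of $j$. By \eqref{eq:coaction}, this property passes from $M$ to $V\ot M$. Let $K$ be block triangular, and let $S,S'$ be intervals that are unions of blocks, with $S$ preceding $S'$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a,d\in S$ and $b,c\notin S$, then $k_{ad}k_{bc}=(-1)^{(p_a+p_d)(p_b+p_c)}k_{bc}k_{ad}$. This holds for every interval $S$ that is a union of blocks.
\item For $i\in S$, the span $Q$ of the $k_{ji}$, $j\in S'$, satisfies $\Ac_{S'}Q=Q\Ac_{S'}$. For $j\in S'$, the span $Q$ of the $k_{ji}$, $i\in S$, satisfies $\Ac_SQ=Q\Ac_S$.
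\end{enumerate}
\end{lemma}

\begin{proof}
For $i\notin S$, formula \eqref{eq:coaction} reads $k'_{ad}(v_i\ot w)=\theta_{ai}\theta_{di}v_i\ot k_{ad}w$. Since $k$ is a homomorphism, (i) follows.

Write \eqref{eq:braid} as $\kappa\sigma_2\sigma_1^{-1}=\kappa\sigma_2\sigma_3^{-1}$. On $(a,b,c,i)$ with $a,b,c\in S'$, the right side is $\pm k_{ai}k_{bc}$. The left side is obtained from the products $k_{ab}k_{ci}$ by an invertible transformation. On $(j,b,c,d)$ with $b,c,d\in S$, the left side is $\pm k_{bc}k_{jd}$. The right side is obtained from the products $k_{jb}k_{cd}$ by an invertible transformation.
\end{proof}

\begin{lemma}\label{lem:move}
Let $b,c\ne i$. Then $k_{ai}k_{bc}$ is a linear combination of products in the same four indices whose right factor contains $i$. Likewise, $k_{bc}k_{id}$ is a linear combination of such products whose left factor contains $i$.
\end{lemma}

\begin{proof}
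Apply \eqref{eq:braid} to $(a,b,c,i)$. The product $k_{ai}k_{bc}$ occurs with an invertible coefficient, and every other term has $i$ in one of the last two places. For the second assertion use $(i,b,c,d)$.
\end{proof}

Each application of Lemma~\ref{lem:move} to a word moves an occurrence of $i$ in a fixed direction, so repeated application terminates.

\begin{remark}\label{rem:ice}
These two proofs use only two properties of $\sigma$. It is given by \eqref{eq:sigma} on indices from different blocks. Within a block, it sends $(i,j)$ to an invertible multiple of $(j,i)$ plus a multiple of $(i,j)$.
\end{remark}

\section{Change of the parity sequence}\label{sec:parity}
\begin{theorem}\label{thm:parity}
For any two parity sequences with the same $m$ and $n$, there is a bijection between the equivalence classes of finite-dimensional irreducible solutions. It preserves invertibility.
\end{theorem}

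\begin{proof}
It suffices to interchange two adjacent indices $g<h$ of opposite parities. Let $\succ$ be the new order and $\tilde\sigma$ the corresponding operator \eqref{eq:sigma}. For a matrix $T=(t_{ij})$ with operator entries, the relation $\sigma T_1T_2=T_1T_2\tilde\sigma$ reads
\begin{equation}\label{eq:RTT}
 \theta_{ij}t_{ja}t_{ib}-\theta_{ab}t_{ib}t_{ja}=\omega\bigl([a\succ b]-[i>j]\bigr)t_{ia}t_{jb}.
\end{equation}
Suppose that the only off-diagonal entries are $t_{gh}$ and $t_{hg}$, and put $\chi_j=\theta_{gj}\theta_{hj}$. Then \eqref{eq:RTT} says that the diagonal entries commute and that
\begin{gather*}
 t_{gh}^2=t_{hg}^2=0,\qquad [t_{hg},t_{gh}]=\omega t_{gg}t_{hh},\\
 t_{jj}t_{gh}=\chi_jt_{gh}t_{jj},\qquad t_{hg}t_{jj}=\chi_jt_{jj}t_{hg}.
\end{gather*}
Since $\chi_g\chi_h=-1$, these relations hold on $\C^2$ for
$$
 t_{jj}=\diag(\chi_j,1),\qquad t_{gh}=\omega e_{12},\qquad t_{hg}=e_{21}.
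$$

Define $\Phi(M)=\C^2\ot M$ by $\tilde k_{ab}=\sum_{i,j}t_{ia}t_{jb}\ot k_{ij}$. Then $\tilde\kappa=\kappa T_1T_2T_3T_4$, so $\Phi(M)$ is a solution for the new order. The functor $\Phi$ is exact. It commutes with twists, because conjugation by a diagonal matrix on $\C^2$ rescales $t_{gh}$ and $t_{hg}$ by arbitrary inverse factors. The matrices $T$ and $(t_{ji})$ are invertible on $V\ot\C^2$: each has one nontrivial $2\times2$ block, with determinant $\theta_{gg}^{-1}$ and $\theta_{hh}^{-1}$ respectively. Thus $\Phi$ preserves invertibility.

Let $\Phi'$ be the same construction in the opposite direction. The composite $\Phi'\Phi$ is defined by an invertible matrix $T''$, with entries acting on $\C^4$, which satisfies \eqref{eq:RTT} with $\succ$ replaced by $>$. Its two off-diagonal entries have square zero and commute with all entries up to scalars. They therefore vanish on every simple subquotient of $\C^4$. Such a subquotient is one-dimensional, and $T''$ is diagonal on it. So $\Phi'\Phi(M)$ is filtered by twists of $M$, and the same is true of $\Phi\Phi'$.

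Let $M$ be irreducible and let $M'$ be a composition factor of $\Phi(M)$. All composition factors of $\Phi'(M')$ are equivalent to $M$. Applying $\Phi$ to one of them shows that all composition factors of $\Phi(M)$ are equivalent to $M'$. Hence $M\mapsto M'$ is well defined on equivalence classes, and $\Phi'$ induces its inverse.
\end{proof}

In the rest of the paper the parity sequence is standard.

\section{Shape of invertible solutions}\label{sec:shape}
Let $M$ be a finite-dimensional irreducible invertible solution.

\begin{proposition}\label{prop:shape}
The matrix $K$ is block triangular, and each block consists of one index or of two indices of the same parity. On a block $\{a\}$, the entry $k_{aa}$ is a nonzero scalar. On a block $\{a,a+1\}$, the entry $k_{a,a+1}$ is invertible.
\end{proposition}

\begin{proof}
Write $K^{-1}=(\bar k_{ij})$. Suppose inductively that $k_{yc}=0$ for $y<a\le c$. Then the same holds for $K^{-1}$. Let $e$ and $\bar e$ be the largest indices with $z=k_{ae}\ne0$ and $\bar z=\bar k_{a\bar e}\ne0$. By invertibility, $e,\bar e\ge a$.

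Apply \eqref{eq:comp} to $(a,b,c,e)$. All terms but two contain some $k_{ye}$ with $y<a$ or some $k_{ay}$ with $y>e$. Therefore
\begin{equation}\label{eq:normal}
 \theta_{eb}\theta_{ec}\,zk_{bc}=\theta_{ab}\theta_{ac}\,k_{bc}z .
\end{equation}
The kernel of $z$ is a submodule, so $z$ is invertible. Taking $(b,c)=(a,e)$ gives $p_a=p_e$.

Equation \eqref{eq:matrixform} implies $K_1^{-1}\sigma K_1\tau=\tau K_1\sigma'K_1^{-1}$. For $c\ge a$, its entry from $v_c\ot v_d$ to $v_a\ot v_b$ is
\begin{align}
 \theta_{ab}\theta_{ad}k_{bd}\bar k_{ac}-\theta_{bc}\theta_{cd}\bar k_{ac}k_{bd}
 ={}&\omega\theta_{cd}\delta_{bc}\sum_{y>c}\bar k_{ay}k_{yd}\notag\\
 &+\omega\delta_{cd}\sum_{y>c}\Bigl(\theta_{by}\bar k_{ay}k_{by}+\omega\delta_{by}\sum_{y'>y}\bar k_{ay'}k_{y'y}\Bigr).\label{eq:mixed}
\end{align}
For $c=\bar e$ the right side vanishes. So $\bar z$ satisfies \eqref{eq:normal} with $\bar e$ in place of $e$, and it is invertible too.

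In particular $\bar zz\bar z^{-1}=\theta_{aa}\theta_{ae}(\theta_{\bar ea}\theta_{\bar ee})^{-1}z$. Taking determinants shows that this scalar is a root of unity, which forces $\bar e\in\{a,e\}$. If $\bar e=a<e$, the $(a,e)$ entry of $K^{-1}K$ would be $\bar zz\ne0$. Thus $\bar e=e$.

Suppose that $e\ge a+2$, and put $c=e-1$. The parity sequence is standard, so $p_c=p_a$. With $b=a$ and $d=c$, relation \eqref{eq:mixed} says that $[k_{ac},\bar k_{ac}]$ is a nonzero multiple of $\bar zz$. By \eqref{eq:normal}, $k_{ac}$ is nilpotent and $\bar zzk_{ac}=q^{2s_a}k_{ac}\bar zz$. Hence $[k_{ac}^N,\bar k_{ac}]$ is a nonzero multiple of $[N]_q\,k_{ac}^{N-1}\bar zz$. This is impossible for the least $N$ with $k_{ac}^N=0$.

If $e=a$, then $z$ is central by \eqref{eq:normal}. If $e=a+1$, the $(a,j)$ entry of $K^{-1}K$ gives $\bar zk_{ej}=0$ for $j>e$. In both cases the inductive hypothesis holds with $e+1$ in place of $a$.
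\end{proof}

\subsection{Reflection equation in dimension two}
Denote two consecutive even indices by $1,2$, and suppose that they form a union of blocks. Put
$$
 z=k_{12},\qquad c=k_{21}-qz,\qquad \Delta=k_{22}k_{11}-q^2zk_{21}.
$$
The six independent relations \eqref{eq:comp} on these indices say that $c$ commutes with $k_{11},k_{22},z$ and that
$$
 zk_{11}=q^2k_{11}z,\qquad zk_{22}=q^{-2}k_{22}z,\qquad [k_{22},k_{11}]=\omega z(z+qk_{21}).
$$
On $(\C v_1\oplus\C v_2)\ot M$, formula \eqref{eq:coaction} gives
\begin{equation}\label{eq:2by2}
\begin{aligned}
 k'_{11}&=\begin{pmatrix}k_{11}&-q\omega z\\0&k_{11}\end{pmatrix},&
 k'_{12}&=\begin{pmatrix}qz&0\\0&q^{-1}z\end{pmatrix},\\
 k'_{21}&=\begin{pmatrix}q^{-1}k_{21}&-\omega k_{22}\\q^{-1}\omega k_{11}&qk_{21}-\omega^2z\end{pmatrix},&
 k'_{22}&=\begin{pmatrix}k_{22}&0\\\omega z&k_{22}\end{pmatrix}.
\end{aligned}
\end{equation}
Multiplying these matrices yields $\Delta'=1\ot\Delta$. By Lemma~\ref{lem:tensor}, $\Delta$ commutes with all entries of $K$.

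If $z$ is invertible, the Schur complement $k_{21}-k_{22}z^{-1}k_{11}$ equals $-q^{-2}z^{-1}\Delta$. So the block is invertible exactly when $\Delta$ is, and we may twist to $\Delta=q$. Then
\begin{equation}\label{eq:sl2}
 k_{21}=q^{-2}z^{-1}(k_{22}k_{11}-q),\qquad [z^{-1}k_{11},k_{22}]=-\omega(z-z^{-1}).
\end{equation}
Thus the block generates a copy of the action of $U_q(\mathfrak{sl}_2)$, with Cartan generator $z$. On a simple module of dimension $N$, the eigenvalues of $\pm z$ are $q^{N-1},q^{N-3},\dots,q^{1-N}$, and $c=\mp(q^N+q^{-N})$.

\subsection{Reflection equation in dimension three}
Let $j$ be a third even index outside $\{1,2\}$. For $i=1,2$, let $C_i$ denote $k_{ji}$ if $j$ follows the indices $1,2$, and $k_{ij}$ if it precedes them.

\begin{lemma}\label{lem:nomix}
All blocks within one class have the same size.
\end{lemma}

\begin{proof}
Suppose that $\{1,2\}$ and $\{j\}$ are adjacent blocks of the same parity. Let $M'\subseteq M$ be a simple module over $\Ac_{\{1,2,j\}}$, twisted so that $\Delta=q$. Relations \eqref{eq:comp} give
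$$
 qC_1C_2-C_2C_1=\omega k_{jj}c,\quad zC_1=qC_1z,\quad zC_2=q^{-1}C_2z,\quad [C_2,k_{22}]=0 .
$$
Multiplying the first relation by $z^{-1}$ and taking the trace, we find $\tr_{M'}(z^{-1}c)=0$.

Choose an eigenvector $w\in M'$ of $z$ killed by $k_{11}$ and $C_1$. Use Lemma~\ref{lem:move} to move the index $1$ to the right if $j$ follows the block, and the index $2$ to the left otherwise. This shows that $M'$ is spanned by words in $C_2,k_{22},k_{21}$ applied to $w$. By \eqref{eq:sl2}, $M'/k_{22}M'$ is spanned by the vectors $C_2^iw$. Those with nonzero image have consecutive exponents $i$.

Hence $M'$ is a multiplicity-free sum of simple $U_q(\mathfrak{sl}_2)$-modules, whose dimensions fill an interval $N_0\le N\le N_1$. It follows that
$$
 \tr_{M'}(z^{-1}c)=-\sum_{N=N_0}^{N_1}[2N]_q=-[N_1+N_0]_q\,[N_1-N_0+1]_q\ne0,
$$
a contradiction.
\end{proof}

We call a class \emph{orthogonal} if its blocks have size one, and \emph{symplectic} if they have size two. In an orthogonal class, \eqref{eq:2by2} and Lemma~\ref{lem:tensor} give, for $B=k_{21}$,
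$$
 BC_1=q^{-1}C_1B+q^{-1}\omega k_{11}C_2,\qquad BC_2=qC_2B-\omega k_{22}C_1 .
$$
Therefore
$$
 B^2C_i-(q+q^{-1})BC_iB+C_iB^2=-q^{-1}\omega^2k_{11}k_{22}C_i.
$$
On three consecutive indices, twist so that $k_{11}k_{22}=k_{22}k_{33}=q$. Then $k_{21}/\omega$ and $k_{32}/\omega$ satisfy the defining relations of $U'_q(\mathfrak{so}_3)$. By \cite[Proposition~2]{IK}, the eigenvalues of $k_{21}$ and $k_{32}$ in a finite-dimensional module are, up to sign, among
\begin{equation}\label{eq:IK}
 \sqrt{-1}\,(q^\nu-q^{-\nu}),\ \ \nu\in\tfrac12\Z,\qquad\quad q^\nu+q^{-\nu},\ \ \nu\in\tfrac12+\Z .
\end{equation}

\subsection{Series and heights}\label{sec:series}
Put $r=\lfloor m/2\rfloor$ and $l=\lfloor n/2\rfloor$. Group the even indices into $r$ consecutive \emph{pairs}, numbered from the left end of $I$. Group the odd indices into $l$ pairs, numbered from the right end. At most two indices, in the middle of $I$, remain unpaired.

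A pair $\al$ has indices $\al^+<\al^-$, a sign $s_\al$, and a parameter $q_\al=q^{s_\al}$. It is orthogonal or symplectic according to its class. From now on, the blocks are the pairs and the unpaired indices.

Fix the types of the two classes. A block triangular solution, of any dimension, is \emph{normalized} if $k_{jj}=1$ for every unpaired $j$, and if each pair satisfies the following condition.
\begin{itemize}
\item For an orthogonal pair, $k_{\al^+\al^-}=0$, $k_{\al^+\al^+}=q_\al$ and $k_{\al^-\al^-}=1$. We put $h_\al=k_{\al^-\al^+}$.
\item For a symplectic pair, $h_\al=k_{\al^+\al^-}$ is invertible and $\Delta_\al=q_\al$, where $\Delta_\al$ is defined with $q_\al$ in place of $q$.
\end{itemize}
Normalized solutions are invertible. We have shown that every finite-dimensional irreducible invertible solution has a normalized twist. In this twist the commuting operators $h_\al$ are determined up to sign.

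We write an eigenvalue of $h_\al$ as
\begin{equation}\label{eq:h}
 x_\al+x_\al^{-1}\quad\text{(orthogonal)},\qquad -q_\al^{-1}x_\al\quad\text{(symplectic)}.
\end{equation}
It is \emph{integral} if $x_\al^2$ appears in the following table, which defines its \emph{series} and its \emph{level} $\nu_\al$.
$$
\begin{array}{l|l|l|l}
\text{series}&\text{type of the pair}&x_\al^2&\text{level}\\ \hline
\sT\ \text{(tensor)}&\text{orthogonal}&-q_\al^{2\nu_\al}&\nu_\al\in\Z\\
\sS\ \text{(spinor)}&\text{orthogonal}&-q_\al^{2\nu_\al}&\nu_\al\in\frac12+\Z\\
\sE\ \text{(electrical)}&\text{orthogonal}&q_\al^{2\nu_\al}&\nu_\al\in\frac12+\Z\\
\sC\ \text{(symplectic)}&\text{symplectic}&q_\al^{2\nu_\al+2}&\nu_\al\in\Z
\end{array}
$$
The series and $|\nu_\al|$ depend only on the eigenvalue up to sign.

A finite-dimensional normalized solution is \emph{integral} if all eigenvalues of all $h_\al$ are integral. By \eqref{eq:sl2} and \eqref{eq:IK}, this is automatic unless an orthogonal class has exactly two elements.

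The \emph{standard order} of the pairs lists the even pairs first. The \emph{height} of an integral solution is the lexicographic maximum, in this order, of the vectors $|\nu|=(|\nu_\al|)$ over all joint eigenvalues of the $h_\al$.

\section{Weight modules}\label{sec:weights}
Let $\ve_\al$ be the basis of $\Z^{r+l}$ indexed by the pairs. Put $\wt(\al^\pm)=\pm\ve_\al$, and $\wt(j)=0$ for unpaired $j$. For $x=(x_\al)\in(\C^\times)^{r+l}$, write $xq^\nu=(x_\al q_\al^{\nu_\al})$. Call $x$ \emph{regular} if $x_\al^2\notin q^{2\Z}$ for all orthogonal pairs. Integral parameters are regular.

For regular $x$, define a basis $u_i(x)$ of $V$ by
$$
 u_{\al^\pm}(x)=v_{\al^+}-x_\al^{\pm1}v_{\al^-}
$$
for orthogonal pairs, and by $u_i(x)=v_i$ for all other indices. Let $M$ be a normalized solution, and let $M(x)$ be the joint eigenspace of the $h_\al$ with eigenvalues \eqref{eq:h}. By \eqref{eq:2by2}, $V\ot M$ is normalized, and
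\begin{equation}\label{eq:shift}
 u_i(x)\ot M(x)\subseteq(V\ot M)(xq^{\wt(i)}).
\end{equation}
Iterating gives a \emph{path basis} $(i,j)=u_i(xq^{\wt(j)})\ot u_j(x)$ of $V\ot V$, and similarly of higher tensor powers. Let $z_{ij}$ be the value of $k$ on the path $(i,j)$. By Lemma~\ref{lem:tensor}, it maps $M(x)$ to $M(xq^{\wt(i)+\wt(j)})$.

On paths with indices from different blocks, $\sigma$ is still given by \eqref{eq:sigma}. It acts by $\theta_{ii}$ on $(i,i)$. For a pair $\al$, write $\xi=(\al^-,\al^+)$ and $\zeta=(\al^+,\al^-)$. Put $\rho_\al(y)=y-y^{-1}$ in the orthogonal case and $\rho_\al=1$ in the symplectic case. For an orthogonal pair, with $y=x_\al$ and $\omega_\al=q_\al-q_\al^{-1}$, direct substitution gives
\begin{gather}
 s_\al\sigma\xi=\frac{\rho_\al(yq_\al)\zeta-\omega_\al y^{-1}\xi}{\rho_\al(y)},\qquad
 s_\al\sigma\zeta=\frac{\rho_\al(y/q_\al)\xi+\omega_\al y\zeta}{\rho_\al(y)},\label{eq:dyn}\\
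 z_{\al^+\al^+}=z_{\al^-\al^-}=0,\qquad k(\xi)=y^{-1}\rho_\al(yq_\al),\qquad k(\zeta)=-y\rho_\al(y/q_\al).\notag
\end{gather}

Three facts hold for pairs of either type. The coefficient of $\zeta$ in $\sigma\xi$ is $s_\al\rho_\al(x_\al q_\al)/\rho_\al(x_\al)$. On vectors killed by $z_{\al^+\al^+}$, one has
\begin{equation}\label{eq:caps}
 k(\xi)=x_\al^{-1}\rho_\al(x_\al q_\al),\qquad k(\sigma\xi)=(t_\al+\omega)k(\xi),\qquad\text{where } t_\al=-s_\al q_\al^{-1}x_\al^2 .
\end{equation}
In the symplectic case \eqref{eq:caps} follows from \eqref{eq:sl2}.

\subsection{The algebra of root vectors}
Let $\Rc$ be the ring of Laurent polynomials in the $x_\al$, with all $\rho_\al(x_\al q^j)$, $j\in\Z$, inverted. Let $\Dc$ be generated by $\Rc$ and symbols $z_{ij}$, subject to two sets of relations. First,
$$
 f(x)z_{ij}=z_{ij}f(xq^{\wt(i)+\wt(j)})\qquad(f\in\Rc).
$$
Second, the elements $k_{ij}$, recovered from the $z_{ij}$ by the inverse change of basis, form a normalized solution in which $h_\al$ equals \eqref{eq:h}.

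The algebra $\Dc$ is $\Z^{r+l}$-graded by conjugation with the $x_\al$. We write $\Dc_S$ for the subalgebra generated by $\Rc$ and the $z_{ij}$ with $i,j\in S$. Relation \eqref{eq:braid} holds in the path basis. By Remark~\ref{rem:ice}, Lemmas~\ref{lem:blocks} and~\ref{lem:move} hold for the $z_{ij}$, with coefficients in $\Rc$.

A \emph{weight module} is a $\Dc$-module on which $\Rc$ acts diagonally. It is in particular a solution, and its submodules are the graded $\Ac$-submodules. If $M$ is a weight module, so is $V\ot M$, with the grading \eqref{eq:shift}. Indeed, $\sigma$ is homogeneous in the path basis.

Replacing $x_\al$ by $x_\al^{-1}$ for some orthogonal pairs interchanges $u_{\al^+}$ and $u_{\al^-}$. This gives another weight module with the same underlying solution, which we call a \emph{flip}. It negates the corresponding levels.

For $\gamma\in\{\pm1\}^{r+l}$, let $M^\gamma$ be the twist with $c_{\al^\pm}=\gamma_\al$ and $c_j=1$ for unpaired $j$.

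\begin{lemma}\label{lem:unfold}
Let $M$ be a finite-dimensional normalized solution and let $x$ be regular. Then $\widetilde M=\bigoplus_{\nu\in\Z^{r+l}}M(xq^\nu)$ is a finite-dimensional weight module. As a solution, it embeds in $\bigoplus_\gamma M^\gamma$.
\end{lemma}

\begin{proof}
The $z_{ij}$ act on $\widetilde M$ and satisfy the homogeneous relations of $\Dc$. The map $(w_\nu)\mapsto\sum_\nu\gamma^\nu w_\nu$ is a homomorphism to $M^\gamma$. By regularity, two different $\nu$ with the same eigenvalues \eqref{eq:h} are incongruent modulo $2$. So these maps are jointly injective.
\end{proof}

\subsection{Highest vectors}
A \emph{shuffle} is an ordering of all pairs that respects the numbering within each class. It defines a lexicographic order on $\Z^{r+l}$. Removing an initial segment of a shuffle from $I$ leaves an interval, and the next pair lies at one end of that interval.

A \emph{highest vector} is a nonzero vector killed by all $z_{ij}$ of positive degree. If there are two unpaired indices, \eqref{eq:comp} gives $k_{m+1,m}^2=-\omega$. In that case we also require the vector to be an eigenvector of $k_{m+1,m}$. The two eigenvalues are interchanged by a twist.

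Let $w$ be a homogeneous highest vector in a graded $\Dc$-module. Let $S$ be the interval left by an initial segment of the shuffle, let $\al$ be the next pair, and put $S'=S\setminus\al$.

\begin{lemma}\label{lem:span}
The space $\Dc_Sw$ is spanned by products of generators $z_{ij}$ with $\al^-\in\{i,j\}\subseteq S$, applied to $\Dc_{S'}w$. Its part of $\al$-degree zero, relative to $w$, is $\Dc_{S'}w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}, the generators of $\Dc_S$ of positive $\al$-degree kill $N=\Dc_{S'}w$. By \eqref{eq:caps}, $z_{\al^-\al^+}$ acts on $N$ as an element of $\Rc$. Note also that $z_{\al^+\al^-}\in\Rc$.

Suppose that $\al$ is at the left end of $S$. Every other nonzero generator containing $\al^+$ has it as its second index. Lemma~\ref{lem:move} moves these generators to the right, where they preserve $N$. Lemma~\ref{lem:blocks} then moves $\Dc_{S'}$ to the right.

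Suppose that $\al$ is at the right end of $S$. Apart from $z_{\al^+\al^-}$, every nonzero generator containing $\al^-$ has it as its first index. Lemma~\ref{lem:move} moves these generators to the left, and the remaining ones preserve $N$.

Finally, the only generators containing $\al^-$ of nonnegative $\al$-degree are $z_{\al^\pm\al^\mp}$.
\end{proof}

By induction, $\Dc w$ has only nonpositive degrees relative to $w$, and its part of degree zero is $\Rc w$. So a weight module generated by a highest weight vector has a unique simple quotient. This quotient is determined by the weight and, if present, the eigenvalue of $k_{m+1,m}$.

Let $L$ be such a simple module. Its \emph{top space} for an initial segment of the shuffle is the sum of the weight spaces that agree with $w$ on that segment. It equals $\Dc_Sw$. It is simple over $\Dc_S$, because a proper $\Dc_S$-submodule would generate a proper submodule of $L$.

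If $\al,\bt$ are the next two pairs, Lemma~\ref{lem:span} also shows that every degree $\nu$ of $\Dc_Sw$ satisfies
\begin{equation}\label{eq:sumbound}
 \nu_\al+\nu_\bt\le0 .
\end{equation}

\subsection{Two pairs and odd reflections}
For distinct pairs $\al,\bt$, let $E$ and $F$ be the generators below the block diagonal of degrees $\ve_\al-\ve_\bt$ and $\ve_\bt-\ve_\al$.

\begin{lemma}\label{lem:rank2}
Let $w$ be a nonzero vector of weight $x$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the generators of degrees $\ve_\al+\ve_\bt$, $2\ve_\al$ and $2\ve_\bt$ kill $w$, then
\begin{equation}\label{eq:EF}
 \frac{s_\al\,EFw}{\rho_\al(x_\al)\rho_\bt(x_\bt q_\bt)}-\frac{s_\bt\,FEw}{\rho_\al(x_\al q_\al)\rho_\bt(x_\bt)}
 =\theta_{\al^+\bt^+}\,\omega\,\frac{t_\bt-t_\al}{x_\al x_\bt}\,w .
\end{equation}
\item Let $\al$ be orthogonal and let $j$ be an unpaired index of the opposite parity. Let $Z_\pm$ be the generators below the block diagonal with indices $j$ and $\al^\pm$. If $Z_+w=0$, then $Z_-w\ne0$.
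\end{enumerate}
\end{lemma}

\begin{proof}
(i) Exchanging $\al$ and $\bt$ negates both sides, so we may assume that $\al$ precedes $\bt$ in $I$. Apply $\phi\sigma_1=\phi\sigma_3$ to $\xi_\bt\ot\xi_\al\ot w$. By \eqref{eq:phi}, on such tensors $\phi=\theta_{\al^+\bt^+}\phi'+\omega\,k\ot k$, where
$$
 \phi'(\xi\ot\xi)w=0,\qquad \phi'(\xi\ot\zeta)=EF,\qquad \phi'(\zeta\ot\xi)=FE .
$$
Substitute \eqref{eq:caps} and the coefficient of $\zeta$ in $\sigma\xi$. Dividing by $\rho_\al(x_\al q_\al)\rho_\bt(x_\bt q_\bt)$ gives \eqref{eq:EF}.

(ii) The same calculation, with $(j,j)$ in place of $\xi_\bt$, shows that $Z_+Z_-w$ is a nonzero multiple of $(\theta_{jj}^{-1}-t_\al)w$. The equality $t_\al=\theta_{jj}^{-1}$ means $x_\al^2=q_\al^2$, which regularity excludes.
\end{proof}

Let $L$ be a simple module with a highest vector $w$ of weight $x$. Let $\al,\bt$ be consecutive pairs of the shuffle, with $\al$ first.

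\begin{lemma}\label{lem:odd}
Suppose that $\al$ and $\bt$ have opposite parities. Then $L$ has a highest vector for the shuffle with $\al$ and $\bt$ transposed. Its weight is $x$ if $t_\al=t_\bt$, and $xq^{\ve_\bt-\ve_\al}$ otherwise.
\end{lemma}

\begin{proof}
We work in the top space for the pairs preceding $\al$. Here $\al$ and $\bt$ are the two ends of $S$; let $S''$ be the interval between them. For either shuffle, consider a generator of $\Dc_S$ of positive degree other than $E$ and $F$. It either lies in $\Dc_{S''}$ or increases $\nu_\al+\nu_\bt$. By Lemma~\ref{lem:blocks}(i) and \eqref{eq:sumbound}, it kills both $w$ and $Fw$. Also, $F$ commutes with $k_{m+1,m}$ up to sign when the latter is present.

Apply \eqref{eq:braid} to the path with the indices $\bt^+$ and $\al^-$ each repeated twice. Since $\theta_{\bt^+\bt^+}\ne\theta_{\al^-\al^-}$, it shows that $F^2$ is a multiple of $z_{\al^-\al^-}z_{\bt^+\bt^+}$. So $F^2w=0$.

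By \eqref{eq:EF}, $EFw$ is a nonzero multiple of $(t_\bt-t_\al)w$. If $t_\al\ne t_\bt$, then $Fw$ is the required vector. If $t_\al=t_\bt$, then all generators of positive degree for the original shuffle kill $Fw$. Simplicity then forces $Fw=0$, and $w$ is the required vector.
\end{proof}

\begin{lemma}\label{lem:dominant}
Suppose that $\al$ and $\bt$ have the same parity and that $\dim L<\infty$. Then $x_\al^2=q_\al^{2J}x_\bt^2$ for an integer $J\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sumbound}, relation \eqref{eq:EF} applies to every $F^jw$. Inductively it gives $EF^jw=c_jF^{j-1}w$, with $c_0=0$ and
$$
 \frac{c_{j+1}}{d_j}-\frac{c_j}{d_{j-1}}=C\bigl(yq_\al^{-2j}-y^{-1}q_\al^{2j}\bigr).
$$
Here $y=x_\al/x_\bt$, $d_j=\rho_\al(x_\al q_\al^{-j})\rho_\bt(x_\bt q_\al^{j+1})$, and $C$ is a nonzero constant. Summing,
$$
 c_{j+1}=Cd_j[j+1]_q\,(yq_\al^{-j}-y^{-1}q_\al^j).
$$
This must vanish for the largest $j=J$ with $F^Jw\ne0$.
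\end{proof}

\section{Minimal solutions and their tensor products}\label{sec:minimal}
We write the series of the two classes as $(\,\cdot\,|\,\cdot\,)$, with the even class first. The matrices $K^{(1)}$ and $K^{(0)}$ of \cite[Theorem~8.2]{AM} are diagonal on one class and consist of skew pairs on the other. After normalization they belong to $(\sT|\sC)$ and $(\sC|\sT)$, and all their levels are zero. They are also available when one class is empty.

Choose a sign, and let $\psi_i$ be operators on a finite-dimensional space such that $\psi_i^2=1$ and $\psi_i\psi_j=\pm\theta_{ij}\psi_j\psi_i$ for $i\ne j$. Put
\begin{equation}\label{eq:clifford}
 k_{ii}=\theta_{ii}\mp1,\qquad k_{ij}=\omega\psi_i\psi_j,\qquad k_{ji}=0\qquad(i>j).
\end{equation}

\begin{proposition}\label{prop:clifford}
The matrix \eqref{eq:clifford} is a solution. After normalization, it belongs to $(\sE|\sS)$ for the upper sign and to $(\sS|\sE)$ for the lower sign. All its levels have absolute value $\frac12$.
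\end{proposition}

\begin{proof}
Write $k_{ij}=g_{ij}\psi_i\psi_j$, and cancel $\psi_a\psi_b\psi_c\psi_d$ in \eqref{eq:comp}. What remains is the numerical equation for $(g_{ij})$ with every $\theta_{ij}$, $i\ne j$, replaced by the chosen sign. The substitution $q\mapsto-q$, $\sigma\mapsto-\sigma$ reduces the lower sign to the upper one.

If at most one of the indices involved is odd, the equation holds because $(g_{ij})$ restricts to a clique or one-minority clique matrix of \cite[Theorem~8.2]{AM}. Its parameters are $x_i^2=\theta_{ii}-1$. The substitution $q\mapsto-q^{-1}$ preserves $\omega$ and interchanges the two values of $\theta_{ii}$. It therefore covers the case in which at most one index is even. In the remaining case the four indices are distinct. The equation then involves neither $\theta_{ii}$ nor $g_{ii}$, so it is the same as for four even indices.

After normalization, $h_\al^2=q_\al k_{\al^-\al^+}^2/(k_{\al^+\al^+}k_{\al^-\al^-})$, computed from \eqref{eq:clifford}. This is $2+q+q^{-1}$ if the two $\psi$'s of the pair commute, and $2-q-q^{-1}$ if they anticommute. These values correspond to $x_\al^2=q^{\pm1}$ and $x_\al^2=-q^{\pm1}$.
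\end{proof}

\subsection{Hook weights}
The $\sigma_j$ define an action of the semisimple Hecke algebra $H_N$ on $V^{\ot N}$. The basis tensors with a fixed multiset of indices span a module induced from a character of a parabolic subalgebra. Its multiplicities are therefore those for the symmetric group. By \cite{BR}, the multiplicity of the simple module labelled by $\pi$ is the number of semistandard supertableaux of shape $\pi$ with that content, for any ordering of the alphabet.

A \emph{hook weight} is a vector $(\la|\mu)$, where $\la$ and $\mu$ are partitions with at most $r$ and $l$ parts, and $\la_r\ge\#\{j:\mu_j>0\}$. The last condition is omitted if $r=0$. Hook weights are exactly the vectors
$$
 \La_\pi=\bigl(\pi_1,\dots,\pi_r\ \big|\ (\pi'_1-r)_+,\dots,(\pi'_l-r)_+\bigr),\qquad \pi_{r+1}\le l,
$$
where $\pi'$ is the transposed partition and $t_+=\max(t,0)$.

Give a tableau the weight $\sum\wt(i)$, summed over its entries. List the letters $\al^+$ first, in the standard order. Then $\La_\pi$ is the lexicographically largest weight of a tableau of shape $\pi$. The set of weights is invariant under changes of sign, so all of them satisfy $|\nu|\le\La_\pi$.

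For a weight module $M$, let $M_\pi\subseteq V^{\ot N}\ot M$ be the image of a primitive idempotent of $H_N$ of type $\pi$. It is a weight module by Lemma~\ref{lem:tensor}.

\begin{lemma}\label{lem:hook}
The weights of $M_\pi$ are precisely the $xq^\nu$, where $x$ is a weight of $M$ and $\nu$ is the weight of a supertableau of shape $\pi$.
\end{lemma}

\begin{proof}
The paths starting at $x$ with a fixed multiset of indices span an $H_N$-module. The trace of the idempotent on it is a rational function of $x$ with integer values, hence a constant. As the orthogonal $x_\al$ tend to zero, \eqref{eq:dyn} becomes \eqref{eq:sigma} after rescaling the paths by powers of $q$. So the rank of the idempotent is the number of supertableaux with the given content.
\end{proof}

\subsection{Existence of simple highest weight modules}
\begin{proposition}\label{prop:exist}
For the standard order and every regular $x$, there is a simple weight module $L(x)$ with a highest vector of weight $x$.
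\end{proposition}

\begin{proof}
We first find one weight module whose weights lie in a single coset $x^0q^{\Z^{r+l}}$ and have a largest element $x^0$. If a class is orthogonal, apply Lemma~\ref{lem:unfold} to $K^{(0)}$, $K^{(1)}$ or \eqref{eq:clifford}.

If both classes are symplectic, take a block diagonal solution. On each odd pair use the numerical skew matrix. On each even pair use a Verma module over $U_q(\mathfrak{sl}_2)$ with $x_\al^2=-1$, so that $c=0$. Let the blocks act on the tensor product of these modules. Every block then satisfies $k\sigma=qk$. To check \eqref{eq:comp}, split $I$ into two intervals of blocks and use induction. A tuple with an odd number of indices in each interval gives zero on both sides. With two indices in each interval, the nontrivial equations say that the two diagonal parts commute and that $k\sigma\ot k=k\ot k\sigma$. Both statements hold.

By Lemma~\ref{lem:hook}, every $x^0q^{\La_\pi}$ is now the weight of a highest vector in some weight module. Either eigenvalue of $k_{m+1,m}$ can be arranged by a twist. These weights are Zariski dense, since $q$ is not a root of unity.

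Let $\mathcal M$ be the universal graded $\Dc$-module generated by a highest vector, with a fixed eigenvalue of $k_{m+1,m}$ if present. By Lemma~\ref{lem:span}, its part of degree zero is $\Rc/\mathfrak a$ for an ideal $\mathfrak a$. This ideal vanishes on a dense set, so it is zero. Hence the specialization $\mathcal M\ot_\Rc\C_x$ is nonzero, and $L(x)$ is its simple quotient.
\end{proof}

\section{Classification of K-matrices}\label{sec:classification}
We now consider integral weights. Twists change the sign of any $x_\al$ and of the eigenvalue of $k_{m+1,m}$. So $L(x)$ is determined, up to twist, by the series of the pairs and their levels $\La=(\la|\mu)$. We denote it by $L(\La)$, and describe its weights by their levels.

Call $\La$ \emph{realizable} if $L(\La)$ is finite-dimensional and all its weights $\nu$ satisfy $|\nu|\le\La$ in the standard order.

\begin{lemma}\label{lem:realizable}
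The height of a finite-dimensional integral solution is realizable. For given series, a realizable weight is the height of exactly one equivalence class of irreducible solutions. All pairs in one class have the same series.
\end{lemma}

\begin{proof}
Let $M$ have height $\La$. Choose a joint eigenvector with $|\nu|=\La$. We can arrange that $\nu=\La$. For orthogonal pairs this is a choice between $x_\al$ and $x_\al^{-1}$. For symplectic pairs it follows from the symmetry of the weights of $U_q(\mathfrak{sl}_2)$.

The module $\widetilde M$ of Lemma~\ref{lem:unfold} has largest weight $\La$, so it has $L(\La)$ as a subquotient. Thus $\La$ is realizable. If $M$ is irreducible, the same lemma shows that every composition factor of the solution $L(\La)$ is a twist of $M$. This proves uniqueness.

Conversely, if $\La$ is realizable, some composition factor of $L(\La)$ has height $\La$. The last assertion follows from Lemma~\ref{lem:dominant}.
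\end{proof}

Thus we choose one series for each class containing a pair, and $\sC$ is allowed only for a class of even size. The levels in $\la$ and $\mu$ are integers for $\sT,\sC$ and half-integers for $\sS,\sE$.

The choice is \emph{resonant} if $r,l\ge1$ and it is one of
$$
 (\sT|\sC),\quad(\sC|\sT)\qquad\text{or}\qquad(\sS|\sE),\quad(\sE|\sS).
$$
Put $\epsilon=0$ in the first two cases and $\epsilon=\frac12$ in the last two.

Let an even pair have level $a$ and an odd pair have level $b$. By the table of series, their parameters $t$ in \eqref{eq:caps} coincide exactly when the series are resonant and $a+b=2\epsilon$. Lemma~\ref{lem:odd} therefore takes the following form. Moving the even pair behind the odd one replaces
\begin{equation}\label{eq:rule}
 (a,b)\quad\text{by}\quad(a-1,b+1),
\end{equation}
unless the series are resonant and $a+b=2\epsilon$. In that case the levels do not change.

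We call $(\la|\mu)$ \emph{admissible} if it satisfies the following conditions. Those referring to an empty $\la$ or $\mu$ are omitted.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\la_1\ge\dots\ge\la_r\ge0$ and $\mu_1\ge\dots\ge\mu_l\ge0$. Moreover, $\mu_l\ne0$ if $m$ is odd and the series of $I_1$ is $\sT$.
\item In the non-resonant case, $\la_r\ge n/2$ if $I_0$ is orthogonal, and $\la_r\ge l$ if $I_0$ is symplectic.
\item In the resonant case, $\lfloor\la_r\rfloor\ge\#\{j:\mu_j\ge1\}$.
\end{enumerate}

\subsection{Necessary conditions}
\begin{proposition}\label{prop:necessary}
Every realizable weight is admissible.
\end{proposition}

\begin{proof}
The levels are nonnegative because $|\La|\le\La$. They are weakly decreasing in each class by Lemma~\ref{lem:dominant}. Suppose that $m$ is odd and $I_1$ is orthogonal. Lemma~\ref{lem:rank2}(ii) then produces a weight obtained from $\La$ by lowering $\mu_l$ by one. Hence $|\mu_l-1|\le\mu_l$, which completes (A1).

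For the other conditions, pass to the top space for the first $r-1$ even pairs. We may thus assume that there is just one even pair $\al$, of level $\la_r$. Move it to the end of the shuffle by \eqref{eq:rule}, and let $a$ be its final level. Let $N$ be the top space for the odd pairs. We claim that
\begin{equation}\label{eq:claim}
 a\ge0,\qquad\text{and}\qquad a\ge\tfrac12\ \text{ if $\al$ is orthogonal and $n$ is odd.}
\end{equation}
For symplectic $\al$, this holds because $a$ is a highest weight of a finite-dimensional $U_q(\mathfrak{sl}_2)$-module.

Let $\al$ be orthogonal, and let $-a'$ be its lowest level in $N$. The flip $L^\flat$ of $L=L(\La)$ at $\al$ has a highest vector with the same odd levels as $N$ and with $\al$-level $a'$. Suppose that $a'>a$. Move $\al$ back to the front in both $L$ and $L^\flat$.

At each step the two modules meet the same odd level $b$, and the difference of their $\al$-levels is an integer that changes by at most one. If this difference stays positive, the standard highest weight of $L^\flat$ exceeds $\La$ in its first coordinate. Otherwise consider the step at which it first vanishes. There $L^\flat$ keeps the level $b$, whereas $L$ acquires $b-1$. All later steps coincide, and they affect only coordinates that come earlier in the standard order. Again the highest weight of $L^\flat$ exceeds $\La$.

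Both outcomes contradict realizability, so $a'\le a$. Now $a'\ge-a$ always, and $a'\ge1-a$ for odd $n$ by Lemma~\ref{lem:rank2}(ii). This proves \eqref{eq:claim}.

In the non-resonant case $a=\la_r-l$, and \eqref{eq:claim} is (A2). In the resonant case write $\la_r=\epsilon+j$. If (A3) fails, then $j<l$ and $\mu_{j+1}>\epsilon$. Each of the first $j+1$ moves then lowers the level of $\al$. So $a\le\epsilon-1<0$, contrary to \eqref{eq:claim}.
\end{proof}

\subsection{Sufficient conditions}
Lemma~\ref{lem:hook} has the following consequence:
\begin{equation}\label{eq:add}
 \text{if $\La$ is realizable, then so is $\La+\La_\pi$ for every hook weight $\La_\pi$.}
\end{equation}
Indeed, $L(\La)_\pi$ is finite-dimensional and contains the weight $\La+\La_\pi$. All its weights satisfy $|\nu|\le\La+\La_\pi$.

In the next lemma, $r,l\ge1$ and the series are not resonant. We write $\la-l$ for $(\la_1-l,\dots,\la_r-l)$.

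\begin{lemma}\label{lem:twosides}
Suppose that $\mu$ is realizable for class sizes $(m-2r,n)$, and that $\la-l$ is realizable for class sizes $(m,n-2l)$. Then $(\la|\mu)$ is realizable.
\end{lemma}

\begin{proof}
Let $L=L(\la|\mu)$. Its top space $N_1$ for the even pairs is $L(\mu)$. Move all even pairs behind the odd ones. By \eqref{eq:rule}, the top space $N_0$ for the odd pairs is $L(\la-l)$. So each $N_i$ is a finite-dimensional graded subspace stable under $\Ac_{I_i}$.

If a finite-dimensional graded subspace $N$ is stable under $\Ac_{I_i}$, then so is $N+\sum k_{ab}N$, by Lemma~\ref{lem:blocks}. Since $L$ is simple, it is a union of such subspaces, for each $i=0,1$. The subalgebras $\Ac_{I_0}$ and $\Ac_{I_1}$ commute. Hence there is a nonzero finite-dimensional graded subspace $N$ stable under both.

Let $Q$ be the span of the $k_{ji}$ with $j\in I_1$ and $i\in I_0$, and let $V_0,V_1$ be the even and odd parts of $V$. By Lemma~\ref{lem:blocks}, each $Q^jN$ is stable under both subalgebras, and $L=\sum_jQ^jN$. By \eqref{eq:phi} and \eqref{eq:braid}, the space $Q^jN$, taken modulo $\sum_{i<j}Q^iN$, is a quotient of
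$$
 \bigl(V_1^{\ot j}\ot_{H_j}V_0^{\ot j}\bigr)\ot N .
$$
The constituents of $V_0^{\ot j}$ have at most $m$ rows, and those of $V_1^{\ot j}$ have at most $n$ columns. The displayed space is therefore zero for $j>mn$, and $\dim L<\infty$.

Let $(\nu|\nu')$ be a weight of $L$. Replacing $\nu$ by $|\nu|$ gives a weight of a module $L^\flat$. If $I_0$ is symplectic, we can take $L^\flat=L$. Otherwise $L^\flat$ is a flip of $L$ at some even pairs.

The top space of $L^\flat$ for the odd pairs is the corresponding flip of $N_0$. Its highest weight is at most $\la-l$, by realizability. Applying \eqref{eq:rule} backwards, we see that the standard highest weight of $L^\flat$ is $(\la^\flat|\mu)$ with $\la^\flat\le\la$. Thus $|\nu|\le\la$. If equality holds, then $\nu'$ is a weight of the top space $L(\mu)$ of $L^\flat$, and so $|\nu'|\le\mu$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
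Every admissible weight is realizable.
\end{proposition}

\begin{proof}
In the resonant case, the weight $(\epsilon,\dots,\epsilon)$ is the height of $K^{(0)}$, $K^{(1)}$ or \eqref{eq:clifford}. The admissible weights are its sums with hook weights, so \eqref{eq:add} applies.

Next let $l=0$ or $r=0$. The admissible weights are then the sums of a minimal weight and an arbitrary partition. The same three solutions realize the minimal weight, with one exception. This is the series $\sT$ when the other class has one element, where the minimal weight is $(1,\dots,1)$.

Suppose first that the class of size one is $I_1$. Apply Lemma~\ref{lem:twosides} to class sizes $(m,2)$, series $(\sT|\sS)$, and the weight $(1,\dots,1\,|\,\frac12)$. Its two hypotheses are among the cases just treated. Deleting the last index and normalizing gives a solution for class sizes $(m,1)$ of height $(1,\dots,1)$. This weight is realizable by Lemma~\ref{lem:realizable}. If the class of size one is $I_0$, the same argument applies with the two classes interchanged throughout and the odd pairs listed first. Together with \eqref{eq:add}, this settles all cases with $rl=0$.

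Finally, let $r,l\ge1$ and let the series be non-resonant. Conditions (A1) and (A2) say that $\mu$ and $\la-l$ are admissible for the smaller class sizes in Lemma~\ref{lem:twosides}. They are therefore realizable, and so is $(\la|\mu)$.
\end{proof}

Theorem~\ref{thm:parity}, Section~\ref{sec:shape}, Lemma~\ref{lem:realizable} and Propositions~\ref{prop:necessary} and~\ref{prop:sufficient} together prove the main result.

\begin{theorem}\label{thm:main}
Let $q\in\C^\times$ not be a root of unity, and consider any parity sequence with $m$ even and $n$ odd indices, where $m,n\ne2$. The equivalence classes of finite-dimensional irreducible invertible solutions of \eqref{eq:TRE} are in bijection with the following data:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item a series $\sT$, $\sS$, $\sE$ or $\sC$ for each class with at least two elements, where $\sC$ requires a class of even size;
\item a weight $(\la|\mu)$ with levels in these series that satisfies \textup{(A1)--(A3)}.
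\end{enumerate}
For the standard parity sequence, $(\la|\mu)$ is the height of the solution, and every composition factor of $L(\la|\mu)$ represents its class. If $m=2$ or $n=2$, the same data classify the integral irreducible solutions for the standard sequence.
\end{theorem}

When $mn=0$, the theorem shows that every irreducible invertible solution has a twist that is a module over $U'_q(\mathfrak{so})$ or $U'_q(\mathfrak{sp})$. It then agrees with the lists of \cite{IK,Molev}, taken up to sign automorphisms. When $n=1$, the non-even matrices of \cite{AM} supported on all indices represent the minimal weight of the series $\sE$.

\section{The orthosymplectic case}\label{sec:osp}
Let $n=2l$, let $I_0$ be orthogonal, and let $I_1$ be symplectic. Denote by $\Bc$ the algebra whose modules are the normalized solutions of this type. It is the graded analogue of the twisted quantized enveloping algebras of \cite{Noumi,MRS}.

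Let $M_0$ be the one-dimensional module given by the normalized matrix $K^{(1)}$. Let $\Jc\subset\Bc$ be the common annihilator of the modules $V^{\ot N}\ot M_0$, $N\ge0$. The coideal subalgebra obtained by dressing $K^{(1)}$ with L-operators \cite{NS,AMS}, in the ungraded form used in \cite{AMSel} and with the $h_\al$ of the odd pairs inverted, is a quotient of $\Bc$. It acts on all these modules, so it lies between $\Bc$ and $\Bc/\Jc$.

\begin{corollary}\label{cor:osp}
Let $m\ge3$ and $l\ge1$. All algebras between $\Bc$ and $\Bc/\Jc$ have the same finite-dimensional simple modules. Up to twists, these are labelled by the weights $(\la|\mu)$, where $\mu$ is a partition with at most $l$ parts, $\la_1\ge\dots\ge\la_r\ge0$, and one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the series is $\sT$, the $\la_i$ are integers, and $\la_r\ge\#\{j:\mu_j>0\}$;
\item the series is $\sS$, the $\la_i$ are half-integers, and $\la_r>l$;
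\item the series is $\sE$, the $\la_i$ are half-integers, and $\la_r>l$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\Bc$ this is a case of Theorem~\ref{thm:main}. The dense set of highest weights in the proof of Proposition~\ref{prop:exist} comes from the modules $V^{\ot N}\ot M_0$. That proof therefore applies to the quotient of $\Dc$ by the ideal generated by $\Jc$. Hence $\Jc$ kills every $L(x)$.

By the proof of Lemma~\ref{lem:realizable}, every finite-dimensional simple $\Bc$-module $M$ has a twist $M^\gamma$ among the composition factors of some $L(x)$. Multiplication by $\gamma^\nu$ on the weight spaces identifies $L(x)^\gamma$ with $L(x)$. So $M$ is itself a composition factor of $L(x)$, and $\Jc$ kills it.
\end{proof}

Families (i) and (ii) have the form of Kac's dominance conditions for $\mathfrak{osp}(m|2l)$ \cite{Kac,CW}, with the orthogonal coordinates listed first. Family (iii) is the graded counterpart of the nonclassical modules of \cite{IK}.

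\end{document}
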